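\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dT}{\dot{T}^*\R^n}

\title{Distinguishing unit conormal bundles by cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Using pseudo-holomorphic curves and string topology, Okamoto proved that certain pairs $K_0,K_1\subset\R^n$ of codimension $d\geq 4$ have Legendrian non-isotopic unit conormal bundles. We give a short proof by calculus and singular cohomology. From a Legendrian isotopy we build a pair of spaces which fibers over both complements, and the two Thom isomorphisms identify the cohomology rings of the complements. In Okamoto's examples, one of these rings has trivial products and the other does not. The proof works for all $d\geq 2$. For odd $d$ it also removes Okamoto's homological hypothesis.
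\end{abstract}

\section{Introduction}

\noindent
\textbf{Backgrounds.}
Let $U^*\R^n=\R^n\times S^{n-1}$, with the contact form $\alpha=\la p,dq\ra$. A compact submanifold $K\subset\R^n$ determines a Legendrian submanifold, its \textit{unit conormal bundle}
\[\Lambda_K\coloneqq\{(q,p)\in U^*\R^n \mid q\in K,\ p\perp T_qK\}.\]
How much of $K$ can be read from the Legendrian isotopy class of $\Lambda_K$? For knots in $\R^3$, one recovers the knot type up to mirror image \cite{S,ENS}. Asplund \cite{Asp} treated certain spheres of codimension $2$ in higher dimensions. Okamoto \cite{O} found examples of codimension at least $4$ whose unit conormal bundles are smoothly isotopic and Legendrian regular homotopic, but not Legendrian isotopic. That proof defines a coproduct on strip Legendrian contact homology and identifies it with a string topology operation, through the analysis of pseudo-holomorphic curves with switching boundary conditions.

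\medskip
\noindent
\textbf{Main results.}
Fix integers $n,d$ with $2\leq d\leq\frac n2$, and a compact connected submanifold $M\subset\R^{n-d}$ of dimension $n-2d+1$. Okamoto's examples are
\[K_0\coloneqq S^{d-1}\times M\subset\R^d\times\R^{n-d}\]
and the connected sum $K_1$ of $K_0$ with an $(n-d)$-sphere linking the factor $S^{d-1}$. The construction is recalled in Subsection \ref{subsubsec-construction}. We prove the following statement, whose case $d\geq 4$ is the main theorem \cite[Theorem 1.1]{O}.

\begin{thm}\label{thm-main}
Let $d\geq 2$. Suppose that $H_k(M;\Z/2)\neq 0$ for some $k$ with $1\leq k\leq n-2d$. Then there is no Legendrian isotopy in $U^*\R^n$ from $\Lambda_{K_0}$ to $\Lambda_{K_1}$.
\end{thm}

For odd $d$, the same computation also covers the \textit{Hudson torus} \cite{Sk1}, where $M$ is a sphere.

\begin{thm}\label{thm-odd}
If $d$ is odd, the conclusion of Theorem \ref{thm-main} holds for every $M$.
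\end{thm}

In both theorems, the invariant is the ordinary cohomology ring of the complement.

\begin{thm}\label{thm-ring}
Let $K,K'\subset\R^n$ be compact submanifolds of codimension at least $2$ whose unit conormal bundles are Legendrian isotopic. Then, for every field $\F$, the graded $\F$-algebras $H^*(\R^n\setminus K;\F)$ and $H^*(\R^n\setminus K';\F)$ are isomorphic.
\end{thm}

Here is the idea. Write $X,X'$ for the two complements. When $K=K'$, the pair $(X\times X,\ X\times X\setminus\text{diagonal})$ fibers over $X$ in two ways, and the fibers have one-dimensional cohomology. A generating function $F$ of the isotopy provides a substitute $(E,E\cap\{F>c\})$ for this pair, which fibers over both $X$ and $X'$. Its cohomology is free of rank one over $H^*(X)$ and over $H^*(X')$, with a common generator. Hence the two rings are isomorphic.

The only result quoted from contact topology is the isotopy extension theorem. We use no pseudo-holomorphic curves and no sheaves, and the generating function is constructed by hand. The statements of \cite{O} about Legendrian contact homology and the coproduct themselves (Theorems 1.2 and 1.3 there) are neither used nor reproved.

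\medskip
\noindent
\textbf{Relation to previous works.}
The work closest to Theorem \ref{thm-ring} is Shende's. Using the sheaf quantization of \cite{GKS}, the proof of \cite[Theorem 7]{S} identifies the derived categories of local systems on $X$ and $X'$. The remark after it points out that the algebras of chains on the based loop spaces are then quasi-isomorphic; see \cite{Asp} for a Floer-theoretic counterpart. The statement of Theorem \ref{thm-ring} should therefore be regarded as implicit in \cite{S}. Our function $F$ plays the role of the kernel of \cite{GKS}, and the use of a point far from the isotopy is taken from \cite{S}. What we add is an elementary proof, and the observation that the cup product already separates $K_0$ from $K_1$. An approach through the loop spaces of the complements was raised, and left open, in \cite[Remark 5.6]{O}.

The formula for $F$ is an instance of the broken geodesics method of Chaperon \cite{Ch} and Laudenbach--Sikorav \cite{LS}. For generating functions on unit cotangent bundles, see \cite{EG,Fe,P}. Products in the complement are classical invariants of embeddings. For instance, the cup square used for Theorem \ref{thm-odd} is the analogue of the Bo\'echat--Haefliger invariant \cite[Section 2]{Sk2}.

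\medskip
\noindent
\textbf{Organization of paper.}
Section \ref{sec-gf} constructs $F$ and the two fiber bundles. Section \ref{sec-proof} deduces Theorem \ref{thm-ring} and then computes the cup products for $K_0$ and $K_1$.

\medskip
\noindent
\textbf{Notations and conventions.}
Submanifolds are smooth and have no boundary. Cohomology is singular, with coefficients in a field $\F$. We put $\dT\coloneqq\R^n\times(\R^n\setminus\{0\})$ and
\[\dot L_K\coloneqq\{(q,p)\in\dT\mid q\in K,\ p\perp T_qK\}.\]
The word \textit{homogeneous} means positively homogeneous of degree one in the covector.

\section{Generating function and fiber bundles over the complements}\label{sec-gf}

In this section, $K$ and $K'$ are as in Theorem \ref{thm-ring}, and $X\coloneqq\R^n\setminus K$, $X'\coloneqq\R^n\setminus K'$.

\subsection{Subdivision of the isotopy}

\begin{lem}\label{lem-steps}
There exist $R>0$, diffeomorphisms $\chi_1,\dots,\chi_N$ of $\dT$, and smooth homogeneous functions $h_1,\dots,h_N$ on $\dT$ vanishing for $|q|\geq R$, with the following properties. The composite $\phi\coloneqq\chi_N\circ\dots\circ\chi_1$ maps $\dot L_K$ onto $\dot L_{K'}$. For every $(q,P)\in\dT$, we have $P+\partial_qh_i(q,P)\neq0$ and
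\begin{equation}\label{eq-step}
\chi_i\bigl(q,\ P+\partial_qh_i(q,P)\bigr)=\bigl(q+\partial_Ph_i(q,P),\ P\bigr).
\end{equation}
\end{lem}

\begin{proof}
A Legendrian isotopy of a compact manifold extends to a compactly supported contact isotopy $(\psi_t)_{t\in[0,1]}$ \cite[Theorem 2.6.2]{G}. Write $\psi_t^*\alpha=f_t\alpha$ with $f_t>0$, and define a diffeomorphism $\phi_t$ of $\dT$ by
\[\phi_t(q,sp)\coloneqq\bigl(q',\ sp'/f_t(q,p)\bigr),\quad\text{where } |p|=1,\ s>0,\ (q',p')=\psi_t(q,p).\]
It commutes with scaling of the covector and preserves the form $\la p,dq\ra$. It is the identity for $|q|\geq R$, with $R$ independent of $t$. Moreover $\phi_1(\dot L_K)=\dot L_{K'}$.

Put $\chi_i\coloneqq\phi_{i/N}\circ\phi_{(i-1)/N}^{-1}$ and write $\chi_i(q,p)=(Q,P)$. For large $N$, the self-map $(q,p)\mapsto(q,P/|P|)$ of $U^*\R^n$ is $C^1$-close to the identity and equals it outside a fixed compact set, so it is a diffeomorphism. By homogeneity, $(q,p)\mapsto(q,P)$ is a diffeomorphism of $\dT$. In the coordinates $(q,P)$, set $h_i\coloneqq\la P,Q-q\ra$. Since $\la P,dQ\ra=\la p,dq\ra$, we get
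\[dh_i=\la Q-q,dP\ra+\la p-P,dq\ra.\]
Thus $p=P+\partial_qh_i$ and $Q=q+\partial_Ph_i$, as required.
\end{proof}

\subsection{Definition of the generating function}

Fix a smooth function $\kappa\colon\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Then $g_i(q,P)\coloneqq\kappa(|P|)h_i(q,P)$ is smooth on $\R^n\times\R^n$. It vanishes for $|q|\geq R$ and is homogeneous for $|P|\geq1$. Hence there is $C>0$ such that, for all $i$,
\[|\partial_Pg_i|\leq C,\qquad |g_i|+|\partial_qg_i|\leq C|P|,\qquad |\la P,\partial_Pg_i\ra-g_i|\leq C.\]

Let $Z$ be the Euclidean space with coordinates $\bq=(q_0,\dots,q_N)\in(\R^n)^{N+1}$ and $\bp=(p_1,\dots,p_N)\in(\R^n)^N$. Choose a compactly supported smooth function $\beta(\bq)\in[0,1]$ which equals $1$ on a neighborhood of $\{\max_i|q_i|\leq R+NC\}$. We define $F\colon Z\to\R$ by
\[F(\bq,\bp)\coloneqq\sum_{i=1}^N\la p_i,q_{i-1}-q_i\ra+\beta(\bq)\sum_{i=1}^Ng_i(q_{i-1},p_i).\]
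Put $r\coloneqq\sqrt{1+|\bp|^2}$, $c\coloneqq NC+1$ and $\Sigma\coloneqq\{F=c\}$. The three bounds on $g_i$ give, respectively,
\begin{align}
|\partial_{p_i}F-(q_{i-1}-q_i)|&\leq C \quad\text{on }Z,\label{eq-a}\\
|\partial_{\bq}F|&\leq C'r \quad\text{on }Z,\text{ for some constant }C',\label{eq-b}\\
\la\bp,\partial_{\bp}F\ra&\geq1 \quad\text{on }\Sigma.\label{eq-c}
\end{align}
In particular, $\Sigma$ is a smooth hypersurface. The next lemma says in which sense $F$ generates $\phi$.

\begin{lem}\label{lem-limit}
Consider a sequence in $\Sigma$ along which $q_0$ or $q_N$ is bounded, and
\[\partial_{\bp}F\to0,\qquad r^{-1}\partial_{q_i}F\to0\quad(0<i<N).\]
Then, along a subsequence, $(q_0,r^{-1}\partial_{q_0}F)$ and $(q_N,-r^{-1}\partial_{q_N}F)$ converge to points $\xi$ and $\xi'$ of $\dT$ with $\phi(\xi)=\xi'$.
\end{lem}

\begin{proof}
By \eqref{eq-c} we have $|\bp|\to\infty$, and by \eqref{eq-a} the sequence $\bq$ is bounded. So we may assume that $\bq\to\bar\bq$ and $\bp/r\to(\bar p_1,\dots,\bar p_N)\neq0$. By \eqref{eq-a} again, $|\bar q_i-\bar q_{i-1}|\leq C$.

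If $|\bar q_i|\leq R$ for some $i$, then $\beta=1$ near $\bar\bq$. Otherwise all the terms $g_i(q_{i-1},p_i)$ vanish for $\bq$ near $\bar\bq$. In either case, we may differentiate $F$ as if $\beta$ were $1$:
\begin{align*}
\partial_{q_0}F&=p_1+\partial_qg_1(q_0,p_1),\qquad\qquad \partial_{q_N}F=-p_N,\\
\partial_{q_{i-1}}F&=p_i+\partial_qg_i(q_{i-1},p_i)-p_{i-1}\qquad(2\leq i\leq N),\\
\partial_{p_i}F&=q_{i-1}+\partial_Pg_i(q_{i-1},p_i)-q_i\qquad(1\leq i\leq N).
\end{align*}
The homogeneous map $\partial_qh_i$ extends continuously by $0$ to $\{P=0\}$, and $\partial_qg_i-\partial_qh_i$ is bounded. Dividing the first two lines by $r$, we see that $r^{-1}\partial_{q_0}F$ has a limit $\bar p_0$, that $-r^{-1}\partial_{q_N}F\to\bar p_N$, and that
\[\bar p_{i-1}=\bar p_i+\partial_qh_i(\bar q_{i-1},\bar p_i)\qquad(1\leq i\leq N).\]
By Lemma \ref{lem-steps}, the right-hand side vanishes if and only if $\bar p_i=0$. Since some $\bar p_i$ is non-zero, all of $\bar p_0,\dots,\bar p_N$ are non-zero.

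Thus every $|p_i|$ tends to $\infty$, and eventually $\partial_Pg_i(q_{i-1},p_i)=\partial_Ph_i(q_{i-1},p_i/r)$. The third line now gives
\[\bar q_i=\bar q_{i-1}+\partial_Ph_i(\bar q_{i-1},\bar p_i)\qquad(1\leq i\leq N).\]
By \eqref{eq-step}, $\chi_i(\bar q_{i-1},\bar p_{i-1})=(\bar q_i,\bar p_i)$ for all $i$. Hence $\phi(\bar q_0,\bar p_0)=(\bar q_N,\bar p_N)$.
\end{proof}

\subsection{Local triviality}

We define
\[E\coloneqq\{(\bq,\bp)\in Z\mid q_0\in X,\ q_N\in X'\},\qquad E^+\coloneqq E\cap\{F>c\},\]
with the projections $\pi\coloneqq q_0\colon E\to X$ and $\pi'\coloneqq q_N\colon E\to X'$.

\begin{prop}\label{prop-bundle}
Each of $\pi$ and $\pi'$ makes $(E,E^+)$ a locally trivial bundle of pairs. Likewise, each of $q_0$ and $q_N$ makes $(Z,\{F>c\})$ a locally trivial bundle of pairs over $\R^n$.
\end{prop}

\begin{proof}
We treat $\pi$ first. As in Ehresmann's fibration theorem, we lift constant vector fields from the base.

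Choose finitely many bounded vector fields on $\R^n$ whose values span $T_yK'$ at each $y\in K'$ and span $\R^n$ at each $y\notin K'$. For example, take compactly supported extensions of vector fields spanning $TK'$, together with the coordinate fields multiplied by a bounded smooth function with zero set $K'$. Let $V_1,\dots,V_l$ be the following vector fields on $Z$:
\begin{itemize}
\item the fields just chosen, acting on the variable $q_N$;
\item the coordinate fields of $q_1,\dots,q_{N-1}$;
\item the coordinate fields of $\bp$, multiplied by $r$.
\end{itemize}
They annihilate $q_0$, are tangent to $\{q_N\in K'\}$, and have length $O(r)$. Put $D\coloneqq\sum_s(V_sF)^2$.

Let $B\subset X$ be a closed ball with center $x$. We claim that, for some $\delta>0$,
\begin{equation}\label{eq-D}
D\geq\delta r^2\quad\text{on }\Sigma\cap\{q_0\in B\}.
\end{equation}
Otherwise $D/r^2\to0$ along a sequence in this set, and Lemma \ref{lem-limit} applies to that sequence. The non-zero covector $\xi'$ annihilates all the fields chosen on $\R^n$, so $\xi'\in\dot L_{K'}$. Then $\xi=\phi^{-1}(\xi')$ lies in $\dot L_K$. This is impossible, because its base point is in $B$.

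For $e\in\R^n$, let $\partial_e$ be the constant field on $Z$ which moves $q_0$ with velocity $e$, and put
\[T_e\coloneqq\partial_e-\kappa\Bigl(\frac{D}{\delta r^2}\Bigr)\,\frac{\partial_eF}{D}\,\sum_s(V_sF)\,V_s.\]
This is a smooth field on $Z$, since the cut-off factor vanishes for $D\leq\delta r^2/2$. By \eqref{eq-b} and $|V_sF|\leq\sqrt D$, the coefficient of each $V_s$ is bounded by $C'|e|\sqrt{2/\delta}$. So $T_e$ grows at most linearly, and is complete. It is tangent to $\{q_N\in K'\}$, and by \eqref{eq-D} we have $T_eF=0$ on $\Sigma\cap\{q_0\in B\}$.

Suppose that $x+e$ is in the interior of $B$. The time-one map of $T_e$ is a diffeomorphism from $\{q_0=x\}$ to $\{q_0=x+e\}$, depending smoothly on $e$. The trajectories involved stay over the interior of $B$. By tangency, each of them either lies in $\Sigma$ or avoids it, and the same holds for $\{q_N\in K'\}$. Hence these diffeomorphisms and their inverses preserve the conditions $F>c$ and $q_N\in X'$. They trivialize $(E,E^+)$ over the interior of $B$.

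For $\pi'$, exchange the roles of $(q_0,K,\xi)$ and $(q_N,K',\xi')$. For the last assertion, keep $F$ and run the same proof with $K$ and $K'$ replaced by the empty set.
\end{proof}

\section{Proof of main results}\label{sec-proof}

\subsection{Cohomology ring of the complement as a Legendrian isotopy invariant}

We use the Leray--Hirsch theorem in the following form \cite[Theorem 4D.8]{H}. Let $\pi\colon(E,E^+)\to X$ be a locally trivial bundle of pairs, and let $u\in H^m(E,E^+)$ be a class whose restriction is a basis of the cohomology of each fiber pair. Then $a\mapsto\pi^*a\cup u$ is an isomorphism $H^*(X)\to H^{*+m}(E,E^+)$.

\begin{proof}[Proof of Theorem \ref{thm-ring}]
Put $m\coloneqq nN$. Take $x\in X\cap X'$ so far from the origin that $\beta$ vanishes on the slices $\{q_0=x\}$ and $\{q_N=x\}$. On either slice, use as coordinates $\bp\in\R^m$ and
\[z\coloneqq(q_0-q_1,\dots,q_{N-1}-q_N)\in\R^m.\]
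Then $F=\la\bp,z\ra$. The fiber of $\pi$ or $\pi'$ over $x$ is therefore a pair
\[\bigl(O\times\R^m,\ \{(z,\bp)\in O\times\R^m\mid\la\bp,z\ra>c\}\bigr),\]
where $O$ is an open neighborhood of $0$ in $\R^m$. The second space is a bundle of open half-spaces over $O\setminus\{0\}$. So the projection to $z$ identifies the cohomology of this pair with $H^*(O,O\setminus\{0\})$, which is $\F$ in degree $m$ and zero in other degrees.

The fibers of $(Z,\{F>c\})$ over $x$ have the same description, with $O=\R^m$. By Proposition \ref{prop-bundle} and the contractibility of $\R^n$, restriction from $(Z,\{F>c\})$ to either of these two fibers is an isomorphism on cohomology. In particular $H^m(Z,\{F>c\})\cong\F$. Let $u\in H^m(E,E^+)$ be the restriction of a generator. By excision, $u$ restricts to a generator on the fibers of $\pi$ and $\pi'$ over $x$. The complements $X$ and $X'$ are connected, since the codimensions are at least $2$. By local triviality, $u$ restricts to a generator on every fiber of $\pi$ and $\pi'$.

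Applying the Leray--Hirsch theorem to both bundles, we obtain a graded linear isomorphism $\Theta\colon H^*(X)\to H^*(X')$ characterized by
\[a\,u=\Theta(a)\,u,\]
where pullbacks and cup product signs are omitted. Clearly $\Theta(1)=1$. For classes $a,b$ of degrees $i,j$, graded commutativity gives
\[a\,b\,u=a\,\Theta(b)\,u=(-1)^{ij}\,\Theta(b)\,a\,u=(-1)^{ij}\,\Theta(b)\,\Theta(a)\,u=\Theta(a)\,\Theta(b)\,u.\]
Hence $\Theta(ab)=\Theta(a)\Theta(b)$.
\end{proof}

\subsection{Okamoto's examples}

\subsubsection{The submanifolds $K_0$ and $K_1$}\label{subsubsec-construction}

We recall the definition from \cite[Subsection 5.2.2]{O}. Points of $\R^n$ are written $(v,w)\in\R^d\times\R^{n-d}$. Let $e_1$ be the first basis vector of $\R^d$, and $e_{n-d}$ the last basis vector of $\R^{n-d}$. After an isotopy, $M$ lies in $\{|w|\leq1\}$ and contains $e_{n-d}$. Then $K_0=S^{d-1}\times M$ is disjoint from the embedded $(n-d)$-sphere
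\[S\coloneqq\bigl\{\bigl((1+\sqrt{9-|w|^2})\,e_1,\ w\bigr)\bigm| |w|\leq3\bigr\}\cup\bigl\{\bigl((1-\mu(|w|))\,e_1,\ w\bigr)\bigm| |w|\leq3\bigr\}.\]
Here $\mu\colon[0,3]\to[0,1]$ interpolates smoothly between $\mu(s)=1$ for $s\leq\sqrt8$ and $\mu(s)=\sqrt{9-s^2}$ for $s$ near $3$. The submanifold $K_1$ is the connected sum of $K_0$ and $S$ by a thin tube along the segment from $(e_1,e_{n-d})$ to $(e_1,3e_{n-d})$. It comes with a diffeomorphism $\iota\colon K_0\to K_1$, which is the identity outside a small neighborhood of $(e_1,e_{n-d})$. We put $X_i\coloneqq\R^n\setminus K_i$.

Choose $a\in(0,1)$ so close to $1$ that
\[M^-\coloneqq M\cap\{w_{n-d}<a\}\]
contains the complement of a small open disk in $M$. Removing such a disk induces an injection on $H^i$ for $i<\dim M$. Therefore
\begin{equation}\label{eq-inj}
H^i(M)\to H^i(M^-)\ \text{ is injective for }0\leq i\leq n-2d.
\end{equation}
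The segment lies in $\{w_{n-d}\geq1\}$, and thinning the tube changes $K_1$ only by an isotopy. So we may assume that the connected sum takes place inside $\{w_{n-d}>a\}$. Consider the convex open sets
\[\Omega\coloneqq\{w\mid |w|<2,\ w_{n-d}<a\},\qquad W\coloneqq\{|v|<2\}\times\Omega.\]
The first sheet of $S$ misses $W$, and the second meets it in $\{0\}\times\Omega$. Hence
\begin{equation}\label{eq-local}
K_1\cap W=(S^{d-1}\times M^-)\sqcup(\{0\}\times\Omega),\qquad \iota=\mathrm{id}\ \text{ on }S^{d-1}\times M^-.
\end{equation}
This is all we need to know about $K_1$.

\subsubsection{Cup products in the two complements}

\begin{prop}\label{prop-zero}
In $H^*(X_0)$, the product of any two classes of positive degree is zero.
\end{prop}

\begin{proof}
The space $X_0$ is the union of the open sets
\[U_1\coloneqq\{|v|<1\}\cup\{w\notin M\},\qquad U_2\coloneqq\{|v|>1\}\cup\{v\neq0,\ w\notin M\}.\]
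Both inclusions $U_j\to X_0$ are null-homotopic. For $U_1$, shrink $v$ to $0$ and then shrink $w$ to $0$. For $U_2$, push $v$ radially to $v+v/|v|$, move $w$ linearly to a fixed point outside $M$, and then shrink $v$ to $0$. So two classes of positive degree lift to $H^*(X_0,U_1)$ and $H^*(X_0,U_2)$ respectively, and their product lifts to $H^*(X_0,U_1\cup U_2)=0$.
\end{proof}

To describe classes on $X_1$, let $L$ be a properly embedded submanifold of codimension $d$ in a contractible manifold $O$. We assume that $L$ is co-oriented, unless $\F=\Z/2$. Since $d\geq2$, the Thom isomorphism and the exact sequence of the pair give isomorphisms
\[\ell_L\colon H^i(L)\cong H^{i+d}(O,O\setminus L)\cong H^{i+d-1}(O\setminus L)\qquad(i\geq0).\]
Like the Thom isomorphism, they commute with pullback by maps transverse to $L$, and they are additive over disjoint unions.

If $\F\neq\Z/2$, assume that $M$ is orientable and fix a co-orientation of $K_1$. Put
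\[Y\coloneqq\bigl((0,4)\times\Omega\bigr)\setminus\bigl(\{1\}\times M^-\bigr),\qquad\rho(v,w)\coloneqq(|v|^2,w).\]
By \eqref{eq-local}, the map $(v/|v|,\rho)$ identifies the open subset $W\setminus K_1$ of $X_1$ with $S^{d-1}\times Y$. For $b\in H^i(M)$, let $b'\in H^i(K_1)$ be its pullback by $K_1\xrightarrow{\iota^{-1}}K_0\to M$, and put
\[\hat b\coloneqq\ell_{K_1}(b')\in H^{i+d-1}(X_1),\qquad \bar b\coloneqq\ell_{\{1\}\times M^-}(b|_{M^-})\in H^{i+d-1}(Y).\]
When co-orientations are needed, we choose the one on $\{1\}\times M^-$ which $\rho$ pulls back to that of $K_1$. This is possible because $S^{d-1}$ is connected. By \eqref{eq-inj},
\begin{equation}\label{eq-nonzero}
\bar b\neq0\quad\text{if } b\neq0 \text{ and } 0\leq i\leq n-2d.
\end{equation}

\begin{lem}\label{lem-restrict}
There is a generator $\sigma$ of $H^{d-1}(S^{d-1})$ such that, after restriction to $S^{d-1}\times Y$,
\[\hat1=1\times\bar1+\sigma\times1,\qquad\qquad \hat b=1\times\bar b\quad\text{if }\deg b>0.\]
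\end{lem}

\begin{proof}
The restriction of $\hat b$ to $W\setminus K_1$ is a sum of two terms, one for each piece in \eqref{eq-local}.

The first piece is the transverse preimage of $\{1\}\times M^-$ under $\rho\colon W\to\R\times\Omega$. On this piece, $b'$ is the pullback of $b|_{M^-}$. So the first term is $\rho^*\bar b=1\times\bar b$.

The second piece $\{0\}\times\Omega$ is contractible, so the second term vanishes if $\deg b>0$. This piece is the transverse preimage of $0$ under $v\colon W\to\R^d$. For $b=1$, the second term is thus the pullback of a generator of $H^{d-1}(\R^d\setminus\{0\})$, which is $\sigma\times1$.
\end{proof}

\subsubsection{Non-existence of Legendrian isotopies}

By Theorem \ref{thm-ring} and Proposition \ref{prop-zero}, it suffices to find two classes of positive degree on $X_1$, over some field, whose product is non-zero.

\begin{proof}[Proof of Theorem \ref{thm-main}]
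Take $\F=\Z/2$. By hypothesis there is a non-zero $b\in H^k(M)$ with $1\leq k\leq n-2d$. The classes $\hat1$ and $\hat b$ have positive degrees $d-1$ and $k+d-1$. By Lemma \ref{lem-restrict}, their product restricts on $S^{d-1}\times Y$ to
\[1\times(\bar1\cup\bar b)+\sigma\times\bar b.\]
This is non-zero by \eqref{eq-nonzero} and the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-odd}]
If $M$ is not orientable, then $\dim M\geq2$ and $H_1(M;\Z/2)\neq0$, so Theorem \ref{thm-main} applies. Otherwise take $\F=\Q$. The classes $\sigma$ and $\bar1$ have even degree $d-1$. By Lemma \ref{lem-restrict}, the square $\hat1\cup\hat1$ restricts to
\[1\times(\bar1\cup\bar1)+2\,\sigma\times\bar1,\]
which is again non-zero by \eqref{eq-nonzero} and the K\"unneth formula.
\end{proof}

\begin{thebibliography}{GKS}

\bibitem[Asp]{Asp} J. Asplund, \textit{Fiber Floer cohomology and conormal stops}, J. Symplectic Geom. 19 (2021); arXiv:1912.02547.

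\bibitem[Ch]{Ch} M. Chaperon, \textit{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris S\'er. I Math. 298 (1984), 293--296.

\bibitem[EG]{EG} Y. Eliashberg and M. Gromov, \textit{Lagrangian intersection theory: finite-dimensional approach}, Amer. Math. Soc. Transl. Ser. 2, 186 (1998), 27--118.

\bibitem[ENS]{ENS} T. Ekholm, L. Ng and V. Shende, \textit{A complete knot invariant from contact homology}, Invent. Math. 211 (2018); arXiv:1606.07050.

\bibitem[Fe]{Fe} E. Ferrand, \textit{On a theorem of Chekanov}, Banach Center Publ. 39 (1997), 39--48.

\bibitem[G]{G} H. Geiges, \textit{An Introduction to Contact Topology}, Cambridge University Press, 2008.

\bibitem[GKS]{GKS} S. Guillermou, M. Kashiwara and P. Schapira, \textit{Sheaf quantization of Hamiltonian isotopies and applications to non-displaceability problems}, Duke Math. J. 161 (2012); arXiv:1005.1517.

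\bibitem[H]{H} A. Hatcher, \textit{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[LS]{LS} F. Laudenbach and J.-C. Sikorav, \textit{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. 82 (1985).

\bibitem[O]{O} Y. Okamoto, \textit{Legendrian non-isotopic unit conormal bundles in high dimensions}, arXiv:2410.15936.

\bibitem[P]{P} P. E. Pushkar, \textit{Chekanov-type theorem for spherized cotangent bundles}, arXiv:1602.08743.

\bibitem[S]{S} V. Shende, \textit{The conormal torus is a complete knot invariant}, Forum Math. Pi 7 (2019); arXiv:1604.03520.

\bibitem[Sk1]{Sk1} A. Skopenkov, \textit{Embedding and knotting of manifolds in Euclidean spaces}, arXiv:math/0604045.

\bibitem[Sk2]{Sk2} A. Skopenkov, \textit{Classification of smooth embeddings of 4-manifolds in 7-space, I}, arXiv:math/0512594.

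\end{thebibliography}

\end{document}
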